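\documentclass[a4paper,abstract=true]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CO}{\mathcal{O}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CJ}{\mathcal{J}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\et}{\text{\'et}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
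\newcommand{\SHom}{\underline{\operatorname{Hom}}}
\newcommand{\SExt}{\underline{\operatorname{Ext}}}
\newcommand{\RSHom}{\underline{\operatorname{RHom}}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\G}{\operatorname{G}}
\newcommand{\Sol}{\operatorname{Sol}}
\newcommand{\SolC}{\operatorname{Sol}_{\kappa}}
\newcommand{\QCohC}{\operatorname{QCoh}_{\kappa}}
\newcommand{\QCrysC}{\operatorname{QCrys}_{\kappa}}
\newcommand{\CrysC}{\operatorname{Crys}_{\kappa}}
\newcommand{\Dcr}{D^b_{\operatorname{crys}}}
\newcommand{\Dlf}{D^b_{\operatorname{lfgu}}}
\newcommand{\muu}{\mu_{\operatorname{u}}}
\newcommand{\pD}{{}^pD}
\newcommand{\op}{\operatorname{op}}
\newcommand{\iso}{\overset{\sim}{\longrightarrow}}

\title{A direct proof of the Riemann-Hilbert correspondence for Cartier crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
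We give a short proof of Schedlmeier's theorem that Cartier crystals, locally finitely generated unit modules and constructible \'etale $\ZZ/p\ZZ$-sheaves have equivalent bounded derived categories on an embeddable variety over a perfect field. No earlier Riemann-Hilbert correspondence is used. We write down the solution functor on the singular variety itself, show that its cohomology on an affine \'etale open is represented by the residual complex of that open, and compute the solutions of these complexes from the Artin-Schreier sequence. The equivalence then follows from a formal approximation argument.
\end{abstract}

\addsec{Introduction}

A Riemann-Hilbert correspondence describes constructible sheaves as the solutions of linear equations. Over the complex numbers these are differential equations. For $p$-torsion sheaves in characteristic $p$ they involve the Frobenius, the basic case being the Artin-Schreier sequence
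\[
0\longrightarrow \ZZ/p\ZZ\longrightarrow \CO_{X_\et}\xrightarrow{\,1-F\,}\CO_{X_\et}\longrightarrow 0 .
\]
Katz treated local systems in this way \cite[Proposition 4.1.1]{Katz}. On a smooth variety, Emerton and Kisin \cite{EK} extended his result to an anti-equivalence between the derived categories of locally finitely generated unit (lfgu) modules and of constructible sheaves. It matches lfgu modules with the perverse sheaves of Gabber \cite{Gabber}. Covariant correspondences on singular schemes were established by B\"ockle and Pink \cite{BP} and by Bhatt and Lurie \cite{BL}; see also \cite{Mathew}.

Blickle and B\"ockle \cite{BB11,BB13} introduced Cartier crystals, which agree with lfgu modules on a smooth variety and remain well behaved on a singular one. Schedlmeier \cite{Sch} proved that they correspond to perverse sheaves on every variety which embeds into a smooth one. His proof starts from the theorem of Emerton and Kisin. To compare different embeddings, it develops trace maps and adjunctions for non-proper morphisms, and it compares the two theories of push-forward. Ohkawa \cite{Ohkawa} independently extended the Emerton-Kisin correspondence to subschemes of smooth proper schemes.

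Baudin \cite{Baudin} later found a proof without embeddings, which covers more general $F$-finite schemes. He constructs a derived duality between Cartier crystals and Frobenius crystals and composes it with the correspondence of B\"ockle and Pink. Ren \cite{Ren} has recast this duality in terms of lax equalizers of $\infty$-categories. The results of \cite{BBLSZ} on perverse $\Fp$-sheaves and the covariant correspondence of Baudin and R\"ulling \cite{BR} also take a Riemann-Hilbert correspondence for Frobenius modules as input.

Each of these proofs thus consists of an earlier correspondence and a theory comparing it with Cartier crystals. The proof given here needs neither. Let $K_X$ be the residual complex of $X$. For a Cartier module $M$, the complex $\SHom(M_\et,K_{X,\et})$ carries a $p$-linear operator $\sigma$, and we let $\SolC(M)$ be the fibre of $1-\sigma$. In Section 2, after the review in Section 1, we prove three facts about this functor. In the last two, $g\colon U\to X$ is \'etale and $U$ is affine.
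\begin{enumerate}[(1)]
\item If $M$ is coherent, then $\SolC(M)$ is constructible and perverse, and it is zero only if $M$ is nilpotent.
\item $\Hom(M,g_*K_U)=H^0(U,\SolC M)$.
\item $\SolC(g_*K_U)\cong g_!\Fp$.
\end{enumerate}
By (2) and (3), $\SolC$ is bijective on morphisms into $g_*K_U$. Any constructible complex is approximated by complexes built from the sheaves $g_!\Fp$, and by (1) the error can be pushed into arbitrarily remote degrees on both sides. This gives full faithfulness and essential surjectivity together. In Section 3 we pass to lfgu modules on a smooth scheme by means of a two-term resolution. In Section 4 we obtain the main theorem of \cite{Sch}:

\begin{theorem*}
Let $k$ be a perfect field of characteristic $p>0$, and let $X$ be a closed subscheme of a smooth separated $k$-scheme $Y$ of finite type. There are natural equivalences
\[
\Dcr(\QCrysC(X))\iso \Dlf(\CO_{F,Y})_X\iso D^b_c(X_\et,\ZZ/p\ZZ)^{\op}.
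\]
Neither the middle category nor the composite equivalence depends on the embedding. Both equivalences commute with push-forward and pull-back along immersions, and they take the standard $t$-structure to Gabber's perverse $t$-structure.
\end{theorem*}

\begin{corollary*}
The category $\CrysC(X)$ of Cartier crystals is anti-equivalent to the category of perverse constructible $\ZZ/p\ZZ$-sheaves on $X_\et$.
\end{corollary*}

The two functors are those of \cite{Sch}. The case $X=Y$ reproves the Emerton-Kisin equivalence for $\ZZ/p\ZZ$-coefficients over a perfect field. Apart from the definitions of the categories and functors in the statement, we rely on the standard properties of dualizing complexes, Zariski's main theorem and basic \'etale sheaf theory.

Many ingredients have precedents. The closest work is \cite{Baudin}, where the operator $\sigma$ and the description of the correspondence as $\RSHom(-,\omega_X^\bullet)$ appear; there it is shown to be an equivalence by reduction to \cite{BP}. The two-term resolutions go back to \cite{EK}, and the formula for morphisms in Lemma \ref{homformula} is a concrete form of one in \cite{MW}. Lemma \ref{AS} belongs to the Artin-Schreier theory of \cite{Katz,BP,BL}. Testing a correspondence on the sheaves $g_!\Fp$ is a method used in \cite{EK,BL}, and (3) is the Cartier counterpart of the compactly supported direct image of \cite{BL}. The nilpotence argument in its proof underlies the Kashiwara equivalence of \cite{BB11}. Lemma \ref{abelian} is known from \cite{BB11,EK}. What we add is the observation that (1)--(3) can be checked directly on the Cartier side and are sufficient.

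\section*{Notation and conventions}

We fix a perfect field $k$ of characteristic $p>0$ and write $\Fp$ for $\ZZ/p\ZZ$. All $k$-schemes are separated and of finite type, so their absolute Frobenius $F$ is finite. For a point $x$ we put $\dim x=\dim\overline{\{x\}}$, and $\bar x$ is a geometric point over $x$. For a finite morphism $f$, the right adjoint of $f_*$ on quasi-coherent sheaves is denoted by $f^\flat$.

A \emph{chart} of $X$ is an \'etale morphism $g\colon U\to X$ with $U$ affine. It is an affine morphism, and \'etale sheaves are determined by their sections over charts. The left adjoint of $g^*$ on \'etale $\Fp$-sheaves is $g_!$.

A quasi-coherent sheaf $E$ defines an \'etale sheaf $E_\et$ with the same cohomology \cite[Tag 03P2]{Stacks}. An injective quasi-coherent sheaf on a $k$-scheme is injective among all $\CO$-modules \cite[II.7.18]{RD}. The \emph{fibre} of a morphism of complexes is its cone shifted by $[-1]$.

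\section{Review of Cartier crystals, residual complexes and perverse sheaves}

\subsection{Cartier modules and Cartier crystals}\label{sec:cartier}

We follow \cite{BB11,BB13}. A \emph{Cartier module} on a $k$-scheme $X$ is a quasi-coherent sheaf $M$ with an $\CO_X$-linear map $\kappa\colon F_*M\to M$. We also view $\kappa$ as an additive endomorphism with $\kappa(a^pm)=a\kappa(m)$. We call $M$ \emph{unit} if the adjoint $\tilde\kappa\colon M\to F^\flat M$ is an isomorphism, \emph{nilpotent} if a power of $\kappa$ vanishes, and \emph{locally nilpotent} if it is a union of nilpotent Cartier submodules.

Cartier modules form a Grothendieck category $\QCohC(X)$. Its quotient by the Serre subcategory of locally nilpotent modules is $\QCrysC(X)$. The objects of this quotient which are isomorphic to coherent Cartier modules form a Serre subcategory, equivalent to the category $\CrysC(X)$ of \emph{Cartier crystals}. We write
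\[
\Dcr(X)=\Dcr(\QCrysC(X))
\]
for the full subcategory of $D^b(\QCrysC(X))$ of complexes with cohomology in this subcategory. As a triangulated category it is generated by the coherent Cartier modules.

As for any Serre quotient, $D^b(\QCrysC(X))$ is the Verdier quotient of $D^b(\QCohC(X))$ by the complexes whose cohomology is killed, here those with locally nilpotent cohomology; see \cite[Theorem 3.2]{Miyachi} or \cite[Theorem 2.6.2]{BP}.

Push-forward along an affine morphism is exact on Cartier modules and preserves local nilpotence. For \'etale $g$, the functor $g^*$ commutes with $F_*$ and $F^\flat$, so it acts on Cartier modules, where it is left adjoint to $g_*$. For finite $f$, the functor $f^\flat$ commutes with $F^\flat$, so it also acts on Cartier modules, and the counit $f_*f^\flat M\to M$ commutes with $\kappa$.

For an open or closed immersion $h\colon W\to X$, Blickle and B\"ockle define functors $Rh_*$ and $h^!$ between $\Dcr(W)$ and $\Dcr(X)$ \cite[Section 3]{BB13}. If $h$ is open, then $h^!$ is the restriction and $Rh_*$ is its right adjoint. If $h$ is closed, then $Rh_*=h_*$ and $h^!$ is its right adjoint. These functors occur in the statement of the theorem, and we need nothing about them beyond this description.

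\subsection{Residual complexes}\label{sec:residual}

Let $\pi\colon X\to\operatorname{Spec}k$ be the structure morphism. The \emph{residual complex} $K_X$ is the minimal injective resolution of the dualizing complex $\pi^!k$ \cite[Chapters V and VI]{RD}. It has the following standard properties.
\begin{enumerate}[(K1)]
\item The term $K_X^q$ is the direct sum of the injective hulls $E(x)$ of the residue fields at the points with $\dim x=-q$. The cohomology of $K_X$ is coherent, and $\CO_X\to\SHom^\bullet(K_X,K_X)$ is a quasi-isomorphism.
\item $K_X$ is a complex of unit Cartier modules. There are canonical isomorphisms of such complexes $K_T\cong f^\flat K_X$ for a finite $k$-morphism $f\colon T\to X$, and $K_U\cong g^*K_X$ for an \'etale $k$-morphism $g\colon U\to X$.
\item If $Y$ is smooth of dimension $d_Y$, then $K_Y$ is a resolution of $\omega_Y[d_Y]$. The resulting unit structure on $\omega_Y$ is the Cartier operator.
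\end{enumerate}

We recall where (K2) comes from. The twisted inverse image is a pseudofunctor on separated morphisms of finite type between Noetherian schemes. It restricts to $Rf^\flat$ on finite morphisms and to $g^*$ on \'etale ones, compatibly with \'etale base change \cite[Theorem 4.8.1]{Lipman}. The Frobenius commutes with all morphisms and is an automorphism of $\operatorname{Spec}k$. This gives isomorphisms $\pi^!k\cong F^!\pi^!k$, compatible with $f^!$ and $g^*$. Finally, the complexes $F^\flat K_X$, $f^\flat K_X$ and $g^*K_X$ are again of the shape (K1). Between such complexes all homotopies vanish, because $\Hom(E(x),E(y))=0$ for $\dim x<\dim y$. So isomorphisms and identities in the derived category lift uniquely to the level of complexes.

\subsection{Perverse constructible sheaves}

Write $D^b_c(X)$ for the category of complexes in $D^b(X_\et,\Fp)$ with constructible cohomology. Constructible sheaves are Noetherian, and their subquotients are constructible \cite[Tags 09YV and 09BH]{Stacks}. Gabber \cite{Gabber} defines a $t$-structure on $D^b(X_\et,\Fp)$ by
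\begin{align*}
\CL\in\pD^{\le0}&\iff H^q(\CL)_{\bar x}=0\text{ for all }x\text{ and all }q>-\dim x,\\
\CL\in\pD^{\ge0}&\iff H^q(R\underline\Gamma_{\overline{\{x\}}}\CL)_{\bar x}=0\text{ for all }x\text{ and all }q<-\dim x.
\end{align*}
The objects of its heart are called \emph{perverse}. He also proves that the truncation functors preserve $D^b_c(X)$. We do not use this, and it follows again from Theorem \ref{equivalence}. The definitions give
\begin{equation}\label{bounds}
D^{\le n-\dim X}\subseteq\pD^{\le n},\qquad D^{\ge n}\subseteq\pD^{\ge n}.
\end{equation}

\section{From Cartier crystals to constructible sheaves}

In this section $X$ is any $k$-scheme. No embedding is needed.

\subsection{The solution functor}

Let $M$ and $J$ be Cartier modules with $J$ unit. Then $\psi\mapsto\kappa\psi$ is a bijection from $\Hom_{\CO_X}(M,J)$ to $\Hom_{\CO_X}(F_*M,J)$. Hence for $\varphi\in\Hom_{\CO_X}(M,J)$ there is a unique $\CO_X$-linear map $\sigma(\varphi)\colon M\to J$ with
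\begin{equation}\label{sigma}
\kappa\circ\sigma(\varphi)=\varphi\circ\kappa ,
\end{equation}
namely $\sigma(\varphi)=\tilde\kappa_J^{-1}\circ F^\flat\varphi\circ\tilde\kappa_M$. The operator $\sigma$ is additive, satisfies $\sigma(a\varphi)=a^p\sigma(\varphi)$, and commutes with \'etale pull-back. For bounded complexes $M$ and $J$ of such modules, let $S(M,J)$ be the fibre of $1-\sigma$ on $\Hom^\bullet_{\CO_X}(M,J)$.

\begin{lemma}\label{homformula}
Let $J$ be a bounded complex of unit Cartier modules which are injective as quasi-coherent sheaves. Then $S(-,J)$ descends to $D^b(\QCrysC(X))$, and naturally in $M$
\[
H^0S(M,J)\cong\Hom_{D^b(\QCrysC(X))}(M,J).
\]
\end{lemma}

\begin{proof}
The forgetful functor from Cartier modules to quasi-coherent sheaves has the exact left adjoint $\Ind E=\bigoplus_{e\ge0}F^e_*E$, on which $\kappa$ acts by shifting the summands. Therefore $\Ext^n(\Ind E,J^q)=0$ in $\QCohC(X)$ for $n>0$. Every Cartier module has the functorial resolution
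\[
0\longrightarrow\Ind F_*M\longrightarrow\Ind M\longrightarrow M\longrightarrow0,
\]
where the first map is adjoint to $(-\kappa,\id)\colon F_*M\to M\oplus F_*M\subseteq\Ind M$. On morphisms into $J$ it induces $\varphi\mapsto\kappa\varphi-\varphi\kappa=\kappa\circ(1-\sigma)(\varphi)$. So $S(M,J)$ computes the morphisms from $M$ to the shifts of $J$ in $D^b(\QCohC(X))$.

If $M$ is a nilpotent Cartier module, then $\sigma$ is nilpotent on $\Hom_{\CO_X}(M,J^q)$, so $1-\sigma$ is bijective. Passing to inverse limits, $1-\sigma$ is also bijective for locally nilpotent $M$. Hence $J$ is right orthogonal to all complexes with locally nilpotent cohomology, and morphisms into $J$ do not change in the Verdier quotient.
\end{proof}

For a chart $g\colon U\to X$ we put $J_U=g_*K_U$. Lemma \ref{homformula} applies to $J_U$: the functor $g_*$ commutes with $F^\flat$ because $g^*$ commutes with $F_*$, and it preserves injectives because $g^*$ is exact.

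\begin{definition}
For a bounded complex $M$ of Cartier modules, $\SolC(M)$ is the fibre of $1-\sigma$ on $\SHom^\bullet_{\CO_{X_\et}}(M_\et,K_{X,\et})$. Its complex of sections over a chart is
\[
\SolC(M)(U)=S(g^*M,K_U)=S(M,J_U).
\]
By Lemma \ref{homformula} we obtain a triangulated functor
\[
\SolC\colon D^b(\QCrysC(X))^{\op}\longrightarrow D^b(X_\et,\Fp).
\]
\end{definition}

\begin{lemma}\label{finite}
The functor $\SolC$ commutes with restriction to open subschemes and with push-forward along finite morphisms.
\end{lemma}

\begin{proof}
The first claim is clear from (K2). Let $f\colon T\to X$ be finite, and let $N$ be a complex of Cartier modules on $T$. Since $K_T=f^\flat K_X$ and $f^\flat$ commutes with \'etale base change, composition with the counit $f_*K_T\to K_X$ is an isomorphism
\[
f_*\SHom^\bullet(N_\et,K_{T,\et})\iso\SHom^\bullet((f_*N)_\et,K_{X,\et}).
\]
The counit commutes with $\kappa$, so by \eqref{sigma} this isomorphism commutes with $\sigma$.
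\end{proof}

\subsection{Solutions of coherent Cartier modules}

\begin{lemma}\label{AS}
Let $E$ be a coherent sheaf with a $p$-linear endomorphism $\sigma$, and extend $\sigma$ $p$-linearly to $E_\et$.
\begin{enumerate}[(a)]
\item The map $1-\sigma\colon E_\et\to E_\et$ is surjective, and its kernel $E^\sigma$ is constructible.
\item If $E_x$ is non-zero of finite length and $\sigma$ is injective on $E_x$, then $(E^\sigma)_{\bar x}\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We may assume that $X$ is affine. Choose a surjection $\CO_X^r\to E$ and lift $\sigma$ to a $p$-linear endomorphism of $\CO_X^r$. On $\CO_{X_\et}^r$, the map $1-\sigma$ is represented by an endomorphism of the group scheme $\mathbb G_{a,X}^r$ whose Jacobian is the identity. This endomorphism is \'etale. It is surjective, since on each geometric fibre its image is an open subgroup of a connected group. So $1-\sigma$ is surjective on $\CO^r_{X_\et}$, and its kernel is represented by an \'etale $X$-scheme of finite type, hence is constructible.

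Surjectivity passes to the quotient $E_\et$. Being true for every $E$, it also holds for the kernel of $\CO_X^r\to E$. By the snake lemma $E^\sigma$ is a quotient of $(\CO_X^r)^\sigma$, so it is constructible.

(b) We have $\sigma^e(\mathfrak m_xE_x)\subseteq\mathfrak m_x^{p^e}E_x=0$ for large $e$. Thus $\mathfrak m_xE_x=0$, and the stalk of $E_\et$ is $E_x\otimes_{k(x)}k(x)^{\rm sep}$. Choose $0\ne v\in E_x$, and let $n$ be minimal with $\sigma^nv=\sum_{i<n}a_i\sigma^iv$ for some $a_i\in k(x)$. The $a_i$ are not all zero. So the separable polynomial
\[
t-\sum_{i<n}(a_it^p)^{p^{n-1-i}}
\]
has degree greater than $1$, and it has a root $t\ne0$ in $k(x)^{\rm sep}$. Put $c_{-1}=0$ and $c_i=c_{i-1}^p+a_it^p$. Then $c_{n-1}=t$, and $\sum_{i<n}c_i\sigma^iv$ is a non-zero fixed vector.
\end{proof}

\begin{proposition}\label{perverse}
For a coherent Cartier module $M$, the complex $\SolC(M)$ is constructible and perverse. If it is zero, then $M$ is nilpotent.
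\end{proposition}

\begin{proof}
Put $E^\bullet=\SHom^\bullet(M,K_X)$. This is a complex of quasi-coherent sheaves with coherent cohomology. As $M$ is coherent, $\SolC(M)$ is the fibre of $1-\sigma$ on $E^\bullet_\et$. By Lemma \ref{AS}(a),
\begin{equation}\label{cohomology}
H^q(\SolC M)=H^q(E^\bullet)^\sigma ,
\end{equation}
and these sheaves are constructible. By (K1), $E^q_x=0$ for $q>-\dim x$. Hence $\SolC(M)\in\pD^{\le0}$.

Let $Z\subseteq X$ be closed. The pull-back of $E^q$ to a chart is $\SHom(g^*M,K_U^q)$. This sheaf is flasque because $K_U^q$ is injective, so $E^q_\et$ is acyclic for $\underline\Gamma_Z$. By (K1) it has no non-zero sections supported over $Z$ if $q<-\dim Z$. Thus $R\underline\Gamma_Z\SolC(M)\in D^{\ge-\dim Z}$, which shows $\SolC(M)\in\pD^{\ge0}$.

Now suppose that $M$ is not nilpotent. The submodules $\kappa^e(M)$ are non-zero and isomorphic to $M$ as crystals. Their supports decrease, so they stabilize. At a generic point $x$ of the stable support the stalks eventually have finite length, so they stabilize too. Replacing $M$ by some $\kappa^e(M)$, we may therefore assume that $M_x$ is non-zero of finite length and that $\kappa$ is surjective on $M_x$.

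By (K1), $E^\bullet_x$ is then the module $\Hom(M_x,E(x))$ placed in degree $-\dim x$. This module is non-zero of finite length. If $\sigma(\varphi)=0$, then $\varphi\kappa=0$ by \eqref{sigma}, so $\varphi=0$. By Lemma \ref{AS}(b) and \eqref{cohomology}, $\SolC(M)\neq0$.
\end{proof}

\begin{corollary}\label{texact}
The functor $\SolC$ maps $\Dcr(X)$ to $D^b_c(X)$. For $M\in\Dcr(X)$ we have $\SolC(\tau_{\le n}M)\cong{}^p\tau_{\ge-n}\SolC(M)$, and
\[
M\in D^{\ge n}\iff\SolC(M)\in\pD^{\le-n},\qquad M\in D^{\le n}\iff\SolC(M)\in\pD^{\ge-n}.
\]
\end{corollary}

\begin{proof}
The object $M$ is an iterated extension of shifts of coherent Cartier modules, one for each cohomology object. So Proposition \ref{perverse} gives constructibility and both implications from left to right. Therefore $\SolC$ takes truncation triangles to perverse truncation triangles, and ${}^pH^{-q}(\SolC M)\cong\SolC(H^qM)$. The latter vanishes only if $H^qM=0$, which gives the converse implications.
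\end{proof}

\subsection{Solutions of residual complexes}

\begin{proposition}\label{chart}
For every chart $g\colon U\to X$, the complex $J_U$ lies in $\Dcr(X)$, and $\SolC(J_U)\cong g_!\Fp$.
\end{proposition}

\begin{proof}
For any $k$-scheme $T$, the map $a\mapsto a\cdot\id$ from $\CO_{T_\et}$ to $\SHom^\bullet(K_{T,\et},K_{T,\et})$ is a quasi-isomorphism, by (K1) applied to the charts of $T$. It carries $F$ to $\sigma$. So the Artin-Schreier sequence gives an isomorphism
\begin{equation}\label{constant}
\Fp\iso\SolC(K_T),\qquad 1\mapsto\id .
\end{equation}

By Zariski's main theorem, $g=f\circ j$ with an open immersion $j\colon U\to T$ and a finite morphism $f\colon T\to X$. Let $i\colon Z\to T$ be the reduced complement of $U$, with ideal $I$. Since $K_T$ is flasque, $j_*K_U=K_T/\underline\Gamma_ZK_T$.

The subcomplex $\underline\Gamma_ZK_T$ is the union of the Cartier subcomplexes annihilated by the Frobenius powers $I^{[p^e]}$. For $e=0$ this subcomplex is $i_*i^\flat K_T=i_*K_Z$. If $I^{[p^e]}m=0$, then $a\kappa^e(m)=\kappa^e(a^{p^e}m)=0$ for all $a\in I$. Hence the terms of $\underline\Gamma_ZK_T/i_*K_Z$ are locally nilpotent, and in $D^b(\QCrysC(T))$ there is a distinguished triangle
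\[
i_*K_Z\longrightarrow K_T\longrightarrow j_*K_U\longrightarrow i_*K_Z[1].
\]
The first two terms have coherent cohomology. So $j_*K_U\in\Dcr(T)$, and $J_U=f_*j_*K_U\in\Dcr(X)$.

Apply $\SolC$ to the triangle. By Lemma \ref{finite} and \eqref{constant}, its first arrow becomes a map $\Fp\to i_*\Fp$. This is the restriction map, because it sends $\id_{K_T}$ to the counit $i_*K_Z\to K_T$, which corresponds to $\id_{K_Z}$. Thus $\SolC(j_*K_U)\cong j_!\Fp$. Using Lemma \ref{finite} again, we get $\SolC(J_U)\cong f_*j_!\Fp=g_!\Fp$.
\end{proof}

\begin{proposition}\label{generators}
For every chart $g\colon U\to X$ and every $M\in\Dcr(X)$, the map
\[
\SolC\colon\Hom(M,J_U)\longrightarrow\Hom(\SolC J_U,\SolC M)
\]
is bijective.
\end{proposition}

\begin{proof}
Lemma \ref{homformula} gives a natural map
\[
\Hom(M,J_U)\cong H^0\bigl(\SolC(M)(U)\bigr)\longrightarrow H^0(U,\SolC M)=\Hom(g_!\Fp,\SolC M).
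\]
The middle arrow is a morphism of cohomological functors. If $M$ is a shift of a coherent Cartier module, then the terms of $\SolC(M)$ are quasi-coherent sheaves, which are acyclic on the affine scheme $U$. So the map is bijective for such $M$, and hence for all $M\in\Dcr(X)$.

Let $\eta\colon g_!\Fp\to\SolC(J_U)$ be the image of $\id_{J_U}$. By naturality, our bijection is $\phi\mapsto\SolC(\phi)\circ\eta$, so it suffices to show that $\eta$ is an isomorphism. Choose any isomorphism $\theta\colon g_!\Fp\to\SolC(J_U)$, using Proposition \ref{chart}. Then $\theta=\SolC(\phi)\circ\eta$ for some endomorphism $\phi$ of $J_U$. Thus $\theta^{-1}\eta$ is an injective endomorphism of the sheaf $g_!\Fp$. This sheaf has finite stalks, so $\theta^{-1}\eta$ is bijective.
\end{proof}

\subsection{The equivalence}

\begin{theorem}\label{equivalence}
For every $k$-scheme $X$, the functor $\SolC\colon\Dcr(X)^{\op}\to D^b_c(X)$ is an equivalence.
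\end{theorem}

\begin{proof}
Let $\CP$ be the full subcategory of those $N\in\Dcr(X)$ for which
\[
\Hom(M,N)\longrightarrow\Hom(\SolC N,\SolC M)
\]
is bijective for all $M\in\Dcr(X)$. It is triangulated by the five lemma, and it contains every $J_U$ by Proposition \ref{generators}. As $\SolC$ is fully faithful on $\CP$, the essential image $\SolC(\CP)$ is a triangulated subcategory of $D^b_c(X)$. It contains every $g_!\Fp$.

\emph{Approximation.} We claim that for every $\CL\in D^b_c(X)$ and every integer $n$ there is a distinguished triangle
\begin{equation}\label{approx}
\SolC(N')\longrightarrow\CL\longrightarrow\CK\longrightarrow\SolC(N')[1]
\quad\text{with }N'\in\CP\text{ and }\CK\in\pD^{\le-n}.
\end{equation}
Start with $N'=0$ and $\CK=\CL$, and suppose that $\CK\in D^{\le b}$. The sheaf $H^b(\CK)$ is generated by the images of classes in $H^b(U,\CK)$ for varying charts $U$. It is Noetherian, so finitely many classes suffice. Taking the disjoint union of their charts, we get a map $g_!\Fp[-b]\to\CK$ which is surjective on $H^b$. Its cone $\CK'$ is constructible and lies in $D^{\le b-1}$. By the octahedral axiom, the fibre of $\CL\to\CK'$ is an extension of $g_!\Fp[-b]$ by $\SolC(N')$, so it lies in $\SolC(\CP)$. Repeating this step, we reach \eqref{approx} by \eqref{bounds}.

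\emph{Full faithfulness.} Let $M,N\in\Dcr(X)$. Choose $n$ with $M\in D^{\le n-2}$, and take \eqref{approx} for $\CL=\SolC(N)$. Since $N'\in\CP$, the first arrow is induced by a morphism $N\to N'$. Complete it to a triangle $N''\to N\to N'\to N''[1]$. Then $\SolC(N'')\cong\CK\in\pD^{\le-n}$. By Corollary \ref{texact}, $N''\in D^{\ge n}$ and $\SolC(M)\in\pD^{\ge2-n}$. So for $r=0,1$ we have
\[
\Hom(M,N''[r])=0,\qquad\Hom(\SolC(N''[r]),\SolC M)=0 .
\]
Therefore both horizontal maps in the commutative square
\[
\begin{array}{ccc}
\Hom(M,N)&\longrightarrow&\Hom(M,N')\\
\downarrow&&\downarrow\\
\Hom(\SolC N,\SolC M)&\longrightarrow&\Hom(\SolC N',\SolC M)
\end{array}
\]
are bijective. The right vertical map is bijective, and so is the left one.

\emph{Essential surjectivity.} Let $\CL\in D^b_c(X)$. Choose $m$ with $\CL\in\pD^{\ge-m}$, and take \eqref{approx} for $n=m+2$. Then $\CK[-1]\in\pD^{\le-m-1}$, so $\CK[-1]\to\SolC(N')\to\CL$ is a perverse truncation triangle. By Corollary \ref{texact},
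\[
\CL\cong{}^p\tau_{\ge-m}\SolC(N')\cong\SolC(\tau_{\le m}N').\qedhere
\]
\end{proof}

\section{From Cartier crystals to locally finitely generated unit modules}

Let $Y$ be a smooth $k$-scheme, so that $F$ is finite and locally free. We recall the definitions of \cite{EK}. Let $\CO_{F,Y}=\CO_Y[F]$, with $Fa=a^pF$. It is flat as a right $\CO_Y$-module, and $\CO_{F,Y}\otimes_{\CO_Y}N=\bigoplus_{e\ge0}F^{e*}N$. A left $\CO_{F,Y}$-module is an $\CO_Y$-module $\CN$ with a map $F^*\CN\to\CN$. It is \emph{unit} if it is quasi-coherent and this map is an isomorphism. It is \emph{lfgu} if it is unit and locally finitely generated over $\CO_{F,Y}$.

Since $F^*$ is exact, the category $\muu(Y)$ of unit modules is closed under kernels, cokernels and extensions in the category of all left $\CO_{F,Y}$-modules. The complexes in $D^b(\CO_{F,Y})$ with lfgu cohomology form the category $\Dlf(\CO_{F,Y})$. The solution functor of Emerton and Kisin is
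\[
\Sol(\CN)=\RSHom_{\CO_{F,Y_\et}}(\CN_\et,\CO_{Y_\et})[d_Y].
\]

\subsection{The equivalence on a smooth scheme}

The unit structure of $\omega_Y$ gives an isomorphism
\[
F^*N\otimes\omega_Y\cong F^*N\otimes F^\flat\omega_Y\cong F^\flat(N\otimes\omega_Y),
\]
natural in the quasi-coherent sheaf $N$ and compatible with \'etale pull-back. So a Cartier structure on $M=N\otimes\omega_Y$ amounts to a map $\gamma\colon N\to F^*N$. Inverting $\gamma$ identifies unit Cartier modules with unit $\CO_{F,Y}$-modules, and $\omega_Y$ with $\CO_Y$. For an arbitrary Cartier module $M$ we put
\[
\G(M)=\varinjlim\bigl(N\xrightarrow{\gamma}F^*N\xrightarrow{F^*\gamma}F^{2*}N\longrightarrow\cdots\bigr)\in\muu(Y).
\]
The usual presentation of a sequential colimit is an exact sequence of $\CO_{F,Y}$-modules
\begin{equation}\label{telescope}
0\longrightarrow\CO_{F,Y}\otimes_{\CO_Y}N\xrightarrow{\,1-\gamma\,}\CO_{F,Y}\otimes_{\CO_Y}N\longrightarrow\G(M)\longrightarrow0 ,
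\end{equation}
compare \cite[Proposition 5.3.3]{EK}.

\begin{lemma}\label{abelian}
The functor $\G$ induces an equivalence $\QCrysC(Y)\to\muu(Y)$, under which Cartier crystals correspond to lfgu modules.
\end{lemma}

\begin{proof}
The functor $\G$ is exact, and it is left adjoint to the fully faithful functor $\CN\mapsto\CN\otimes\omega_Y$. By \cite[III.2, Proposition 5]{Gabriel} it identifies $\muu(Y)$ with the quotient of $\QCohC(Y)$ by its kernel. Now $\G(M)=0$ if and only if $N\to\G(M)$ is zero, that is, if and only if $M$ is the union of the kernels of the maps $M\to F^{e\flat}M$. The $e$-th kernel is the largest Cartier submodule killed by $\kappa^e$. So the kernel of $\G$ consists of the locally nilpotent modules.

If $M$ is coherent, then $\G(M)$ is lfgu by \eqref{telescope}. Conversely, let $\CN$ be lfgu, and choose a coherent subsheaf $N_0$ generating it. Regard $F^{e*}N_0$ as a subsheaf of $F^{e*}\CN\cong\CN$. Then $\CN=F^*\CN=\sum_{e\ge1}F^{e*}N_0$, so $N_0\subseteq\sum_{e=1}^rF^{e*}N_0$ for some $r$. The coherent sheaf $N=\sum_{e=0}^{r-1}F^{e*}N_0$ satisfies $N\subseteq F^*N$ and $\bigcup_eF^{e*}N=\CN$. Hence $\CN\cong\G(N\otimes\omega_Y)$.
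\end{proof}

\begin{proposition}\label{smooth}
The functor $\G$ induces a $t$-exact equivalence $\Dcr(Y)\to\Dlf(\CO_{F,Y})$, which commutes with restriction to open subschemes.
\end{proposition}

\begin{proof}
By Lemma \ref{abelian}, it suffices to show that $D^b(\muu(Y))\to D^b(\CO_{F,Y})$ is an equivalence onto the complexes with unit cohomology. By d\'evissage, this holds if $\Ext$ groups of unit modules are the same in both categories.

The category $\muu(Y)$ is a Grothendieck category, being a localization of $\QCohC(Y)$, so it has enough injectives. It is therefore enough to prove that
\[
\Ext^n_{\CO_{F,Y}}(\CN,\CI)=0\qquad(n>0)
\]
whenever $\CN$ is unit and $\CI$ is injective in $\muu(Y)$. For $n=1$ this holds because $\muu(Y)$ is closed under extensions.

Since $\G$ and $\Ind$ are exact, their right adjoints preserve injectives. So $\CI\otimes\omega_Y$, and hence $\CI$, is an injective $\CO_Y$-module. By flatness,
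\[
\Ext^n_{\CO_{F,Y}}(\CO_{F,Y}\otimes_{\CO_Y}\CN,\CI)=\Ext^n_{\CO_Y}(\CN,\CI)=0\qquad(n>0).
\]
Now \eqref{telescope} for $M=\CN\otimes\omega_Y$ gives the vanishing for $n\ge2$.
\end{proof}

\subsection{Compatibility with solutions}

\begin{proposition}\label{comparison}
On $\Dcr(Y)$ there is a natural isomorphism $\SolC\cong\Sol\circ\G$.
\end{proposition}

\begin{proof}
By (K3), $\CJ=K_Y\otimes\omega_Y^{-1}$ is a resolution of $\CO_Y[d_Y]$ by unit $\CO_{F,Y}$-modules which are injective over $\CO_Y$. Choose an injective resolution $\CJ_\et\to\CI$ over $\CO_{F,Y_\et}$.

For a bounded complex $M=N\otimes\omega_Y$ of Cartier modules, let $C\to\G(M)$ be the resolution given by the cone of $1-\gamma$ in \eqref{telescope}. We have
\[
\SHom^\bullet_{\CO_{F,Y_\et}}\bigl((\CO_{F,Y}\otimes N)_\et,\CJ_\et\bigr)=\SHom^\bullet_{\CO_{Y_\et}}(N_\et,\CJ_\et)=\SHom^\bullet_{\CO_{Y_\et}}(M_\et,K_{Y,\et}).
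\]
On this complex $1-\gamma$ induces $\varphi\mapsto\varphi-\gamma_{\CJ}^{-1}\circ F^*\varphi\circ\gamma_N$, which is $1-\sigma$. Taking $\SHom$ over $\CO_{F,Y_\et}$, we get natural maps
\[
\SolC(M)=\SHom^\bullet(C_\et,\CJ_\et)\longrightarrow\SHom^\bullet(C_\et,\CI)\longleftarrow\SHom^\bullet(\G(M)_\et,\CI)=\Sol(\G M),
\]
of which the second is a quasi-isomorphism. They define a morphism $\SolC\to\Sol\circ\G$ of triangulated functors on $D^b(\QCrysC(Y))$.

It remains to see that the first map is a quasi-isomorphism when $M$ is a coherent Cartier module. For $n>0$ we have
\[
\SExt^n_{\CO_{F,Y_\et}}\bigl((\CO_{F,Y}\otimes N)_\et,\CJ^q_\et\bigr)=\SExt^n_{\CO_{Y_\et}}(N_\et,\CJ^q_\et)=\SExt^n_{\CO_Y}(N,\CJ^q)_\et=0 .
\]
The first equality holds by flatness, and the second because $N$ locally has a finite free resolution. This proves the claim.
\end{proof}

\section{The Riemann-Hilbert correspondence on singular schemes}

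Let $i\colon X\to Y$ be a closed immersion into a smooth $k$-scheme. A subscript $X$ denotes the full subcategory of complexes whose restriction to $Y\setminus X$ vanishes. We put
\[
\G_i=\G\circ\, i_*\colon\Dcr(X)\to\Dlf(\CO_{F,Y})_X,\qquad \Sol_i=i^*\circ\Sol .
\]

For an immersion $h\colon W\to X$, the functors $h_+$ and $h^!$ on the categories of lfgu modules with support are as follows \cite{EK,Sch}.
\begin{itemize}
\item If $h$ is closed, embed $W$ by $i'=i\circ h$. Then $h_+$ is the inclusion $\Dlf(\CO_{F,Y})_W\subseteq\Dlf(\CO_{F,Y})_X$, and $h^!=R\underline\Gamma_W$ is its right adjoint.
\item If $h$ is open, choose an open subscheme $v\colon V\to Y$ with $V\cap X=W$, and embed $W$ by the induced map $i'\colon W\to V$. Then $h^!=v^*$ is the restriction, and $h_+=Rv_*$ is its right adjoint.
\end{itemize}
In all three theories, the functors for a general immersion are obtained by composition.

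\begin{theorem}\label{main}
Let $i\colon X\to Y$ be a closed immersion of $k$-schemes with $Y$ smooth.
\begin{enumerate}[(a)]
\item The functors
\[
\Dcr(X)\xrightarrow{\ \G_i\ }\Dlf(\CO_{F,Y})_X\xrightarrow{\ \Sol_i\ }D^b_c(X)^{\op}
\]
are equivalences, and $\Sol_i\circ\G_i\cong\SolC$.
\item For two embeddings $i_1\colon X\to Y_1$ and $i_2\colon X\to Y_2$, there is a natural equivalence $\Dlf(\CO_{F,Y_1})_X\iso\Dlf(\CO_{F,Y_2})_X$ which commutes with the functors in (a). These equivalences are transitive.
\item The functor $\G_i$ is $t$-exact. Under $\SolC$ and $\Sol_i$, the subcategory $D^{\ge0}$ corresponds to $\pD^{\le0}\cap D^b_c(X)$, and $D^{\le0}$ corresponds to $\pD^{\ge0}\cap D^b_c(X)$.
\item For an immersion $h\colon W\to X$, the equivalences in (a) identify $Rh_*$ with $h_+$ and with $h_!$. They identify $h^!$ on Cartier crystals with $h^!$ on lfgu modules and with $h^*$ on \'etale sheaves.
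\end{enumerate}
\end{theorem}

\begin{proof}
(a) By Theorem \ref{equivalence} and Lemma \ref{finite}, the functor $i_*\colon\Dcr(X)\to\Dcr(Y)_X$ corresponds under $\SolC$ to $i_*\colon D^b_c(X)\to D^b_c(Y)_X$. The latter is an equivalence, hence so is the former. By Proposition \ref{smooth}, $\G$ restricts to an equivalence $\Dcr(Y)_X\to\Dlf(\CO_{F,Y})_X$. So $\G_i$ is an equivalence. Proposition \ref{comparison} and Lemma \ref{finite} give
\[
\Sol_i\circ\G_i\cong i^*\circ\SolC\circ\, i_*\cong i^*i_*\circ\SolC\cong\SolC .
\]
Hence $\Sol_i$ is an equivalence as well.

(b) Take $\G_{i_2}\circ\G_{i_1}^{-1}$, and note that $\SolC$ does not involve an embedding.

(c) The functors $\G$ and $i_*$ are exact. The rest is Corollary \ref{texact} together with (a).

(d) If $h$ is closed, then $\G_i\circ\, h_*=h_+\circ\G_{i'}$ by definition, and $\SolC\circ\, h_*\cong h_*\circ\SolC$ by Lemma \ref{finite}. If $h$ is open, then $\G_{i'}\circ\, h^*\cong v^*\circ\G_i$ by Proposition \ref{smooth}, and $\SolC\circ\, h^*\cong h^*\circ\SolC$ by Lemma \ref{finite}.

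In each case the remaining functor on Cartier crystals and on lfgu modules is the right adjoint of the one just treated. Equivalences preserve right adjoints, and anti-equivalences turn them into left adjoints. On \'etale sheaves, the left adjoint of $h_*=h_!$ for closed $h$ is $h^*$, and the left adjoint of $h^*$ for open $h$ is $h_!$. This proves (d) for open and for closed immersions, and the general case follows by composition.
\end{proof}

\begin{remark}
The equivalence in (b) is the one constructed in \cite{Sch}. Indeed, let $f\colon Y_1\to Y_2$ satisfy $f\circ i_1=i_2$, and let $f^!$ be the pull-back of \cite{EK}. Part (d) for the immersion $i_1$ and the formula $\Sol\circ f^!\cong f^*\circ\Sol$ of \cite[Theorem 11.4.2]{EK} give
\[
\Sol_{i_1}\circ R\underline\Gamma_Xf^!\cong i_1^*\circ\Sol\circ f^!\cong i_1^*f^*\circ\Sol\cong\Sol_{i_2}.
\]
So $R\underline\Gamma_Xf^!\cong\G_{i_1}\circ\G_{i_2}^{-1}$ on $\Dlf(\CO_{F,Y_2})_X$. The cited formula serves only for this identification and plays no part in the proof of the theorem.
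\end{remark}

Passing to hearts in Theorem \ref{equivalence} and Corollary \ref{texact}, we obtain the statement for abelian categories.

\begin{corollary}
For every $k$-scheme $X$, the functor $\SolC$ is an anti-equivalence between $\CrysC(X)$ and the category of perverse constructible $\ZZ/p\ZZ$-sheaves on $X_\et$.
\end{corollary}

\end{document}
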